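# The double-tagged γγ cross section beyond NLO at low hadronic mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The double-tagged cross section $e^+e^-\to e^+e^-+\text{hadrons}$ is considered for nearly equal photon virtualities much larger than the hadronic mass. A simple weight in the azimuth between the tags is shown to isolate the spectral function of the axial current, to all orders in $\alpha_s$. The weighted cross section and the leading $\gamma^*\gamma^*$ helicity cross sections are obtained at NNLO for any number of light flavours, and at N³LO for five.

## 1. Double-tagged hadronic cross section (region and result)

Double-tagged events test QCD without parton densities. The ALEPH measurement reviewed in [1] was compared with the NLO calculation [2], which to my knowledge is still the highest complete order. Later work added the four-quark part of the next order [3] and next-to-leading BFKL resummation [4], both aimed at large $Y\simeq\ln(W^2/Q_1Q_2)$. Here two complete orders are added at the low end of the $Y$ spectrum.

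The photons have momenta $q_i$, with $q_i^2=-Q_i^2$. Define

$$P=q_1+q_2,\qquad q=\tfrac12(q_1-q_2),\qquad W^2=P^2,\qquad Q^2=-q^2,$$

$$\omega=\frac{Q_2^2-Q_1^2}{2Q^2},\qquad \delta^2=\omega^2+\frac{W^2}{Q^2}.$$

The region studied is $\delta\ll1$, with $s\to\infty$ at fixed hadronic rapidity $y$. The masses of the produced quarks and $\Lambda_{\rm QCD}$ count as at most $\delta Q$. The symbol $O(\delta^k)$ allows logarithms.

For an operator $O$, write

$$\|O\|^2=\sum_X(2\pi)^4\delta^4(P-P_X)\,|\langle X|O|0\rangle|^2 .$$

Let $A_f^\mu=\bar\psi_f\gamma^\mu\gamma_5\psi_f$, and let $\mathcal A=\sum_fc_fA_f$ be the combination that occurs in the operator expansion of two electromagnetic currents. At tree level $c_f=e_f^2$. The spin-1 and spin-0 spectral functions of $\mathcal A$ are defined, for any real vector $v$, by

$$\|v\cdot\mathcal A\|^2=\frac1{6\pi}\Big\{\big[(v\cdot P)^2-W^2v^2\big]R_1+(v\cdot P)^2R_0\Big\}.\tag{1}$$

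Put $R=R_1+R_0$, and let $\phi$ be the azimuthal angle between the tags. Section 2 shows that, to all orders in $\alpha_s$,

$$\frac{d\sigma}{dQ_1^2\,dQ_2^2\,dW^2\,dy\,d\phi}=\frac{2\alpha^4}{3\pi^2Q_1^4Q_2^4}\Big[R\sin^2\phi+B\,(1+\cos\phi)^2+O(\delta^2)\Big],\tag{2}$$

where $B$ is independent of $\phi$. Weighting each event with $1-\frac32\cos\phi$ and integrating over $0<\phi<2\pi$ removes $B$:

$$\boxed{\;\frac{d\sigma_w}{dQ_1^2\,dQ_2^2\,dW^2\,dy}=\frac{2\alpha^4}{3\pi Q_1^4Q_2^4}\,\big[R+O(\delta^2)\big].\;}\tag{3}$$

Section 3 evaluates $K=R/R_{\rm Born}$. With $a=\alpha_s(Q^2)/\pi$ in the $\overline{\rm MS}$ scheme and $\ell=\ln(Q^2/W^2)$, five massless flavours give

$$K=1-a-(6.89+1.54\,\ell)\,a^2-(5.30+36.20\,\ell+2.95\,\ell^2)\,a^3+O(a^4).\tag{4}$$

The lowest-order role of the axial current in this limit is an old result [5]. The link with the Bjorken sum rule has been used for pseudoscalar form factors [6], and the same operator expansion is used in the muon $g-2$ [7]. The multi-loop inputs below are all taken from the literature. The new results are the all-order form (2), the weight that isolates $R$, and the inclusive cross sections beyond NLO.

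## 2. Reduction to the axial current (all orders)

### Operator expansion

The $\gamma^*\gamma^*\to X$ amplitude is $e^2\langle X|T^{\mu\nu}|0\rangle$, with

$$T^{\mu\nu}(q)=i\int d^4x\,e^{-iqx}\,{\rm T}\,J^\mu(x/2)J^\nu(-x/2).$$

Use the frame in which

$$q=(0,0,0,Q),\qquad P=(\delta Q,0,0,-\omega Q).$$

All final-state momenta are $O(\delta Q)$ in this frame, so the standard local operator expansion applies. Write $T=T_3+T_4+\dots$, where $T_k$ collects the terms of dimension $k$, including total derivatives and quark-mass factors. Three properties are needed.

**(i) Size.** In the hadronic rest frame, an operator of dimension $k$ has norm $O(W^{k-2})$. Gauge-invariant operators have collinear twist at least two, so the boost to the present frame multiplies this by at most $O((\delta Q/W)^{k-2})$. The Wilson coefficient is $O(Q^{2-k})$. Hence $\|T_k\|=O(\delta^{k-2})$. Mass factors obey the same count.

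**(ii) Symmetry.** An operator of dimension $k$ has a number of Lorentz indices congruent to $k$ modulo 2. This holds for derivatives, field strengths and chirally even bilinears, and a chirally odd bilinear comes with a mass or with a second such bilinear. The coefficients are built from $q$ and invariant tensors, so $T_k(-q)=(-1)^kT_k(q)$. Bose symmetry gives $T^{\mu\nu}(q)=T^{\nu\mu}(-q)$. Therefore $T_k^{\mu\nu}$ is antisymmetric for odd $k$ and symmetric for even $k$.

**(iii) Leading term.** Charge conjugation and chirality leave only axial currents at dimension three. Up to a phase,

$$T_3^{\mu\nu}=\frac{2}{Q^2}\,\epsilon^{\mu\nu\rho\sigma}q_\rho\,\mathcal A_\sigma .\tag{5}$$

The coefficients $c_f$ do not depend on the external state, so they are those of the Ellis–Jaffe sum rule [8].

### Photon cross sections

The flux factor is $4[(q_1\cdot q_2)^2-Q_1^2Q_2^2]^{1/2}=4\delta Q^2$. Equations (1) and (5) give

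$$\|T_3^{xy}\|^2=\frac{2}{3\pi}(\omega^2R_1+\delta^2R_0),\qquad \|T_3^{0x}\|^2=\|T_3^{0y}\|^2=\frac{2W^2}{3\pi Q^2}R_1 .$$

All components of $T_3$ with a $z$ index vanish. The longitudinal polarisation vectors are $(1+O(\delta^2),0,0,O(\delta))$.

For transverse $i$, the TL and LT amplitudes are therefore $\pm T_3^{i0}+T_4^{i0}+O(\delta^3)$. The interference cancels in their sum. By (ii) it also cancels in the sum over two transverse polarisations. Thus

$$\sigma_{TL}+\sigma_{LT}=\frac{16\pi\alpha^2}{3\delta Q^2}\Big[\frac{W^2}{Q^2}R_1+O(\delta^4)\Big],\tag{6}$$

$$\sigma_{TT}=\frac{4\pi\alpha^2}{3\delta Q^2}\Big[\omega^2R_1+\delta^2R_0+O(\delta^4)\Big].\tag{7}$$

On the same scale, $\sigma_{LL}$ is $O(\delta^4)$.

### Azimuth of the tags

Equations (6) and (7) do not determine the $e^+e^-$ cross section. In the present frame the beam momenta $p_1,p_2$ are large and nearly parallel, and this promotes $T_4$ to leading power.

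For $s\to\infty$ the lepton currents are $2p_i^\mu$, and $Q_i^2=q_{i\perp}^2$, where $\perp$ refers to the beam axis. Put $N=p_{1\mu}p_{2\nu}T^{\mu\nu}$. The squared amplitude is $16e^8\|N\|^2/(Q_1^4Q_2^4)$, the flux is $2s$, and the lepton phase space is $d^2q_{1\perp}d^2q_{2\perp}\,dW^2dy/[4(2\pi)^6s]$. This gives

$$\frac{d\sigma}{dQ_1^2\,dQ_2^2\,dW^2\,dy\,d\phi}=\frac{4\alpha^4}{\pi Q_1^4Q_2^4}\,\frac{\|N\|^2}{s^2}.\tag{8}$$

Write $p_{1,2}=\lambda_{1,2}(n\pm d)$, with $n=(1,\vec n)$ and $d=(0,\vec d)$. Since the $p_i$ are null and $2p_1\cdot p_2=s$,

$$\vec n\cdot\vec d=0,\qquad \vec n^{\,2}+\vec d^{\,2}=1,\qquad \lambda_1\lambda_2\,\vec d^{\,2}=s/4 .$$

In the high-energy limit $p_{1,2}\cdot q=\mp\frac12\,p_{1,2}\cdot P$ and $(p_1\cdot P)(p_2\cdot P)=s\,m_T^2/4$, where

$$m_T^2=W^2+P_\perp^2=2Q^2\,[1+\cos\phi+O(\delta^2)].$$

The time axis is $(P+\omega q)/(\delta Q)$. Projecting the $p_i$ on it and on $q$ gives

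$$\lambda_1\lambda_2=\frac{s\,m_T^2(1-\omega^2/4)}{4\delta^2Q^2}=\frac{s(1+\cos\phi)}{2\delta^2}+O(s),\qquad n_z=O(\delta^2),\qquad d_z=O(\delta).\tag{9}$$

In particular $\lambda_1\lambda_2=O(s/\delta^2)$ and $\lambda_1\lambda_2|\vec d|=O(s/\delta)$.

Splitting $T$ into symmetric and antisymmetric parts,

$$N=\lambda_1\lambda_2\,\big[T_S(n,n)-T_S(d,d)-2T_A(n,d)\big].$$

By (i) and (ii), the term $T_S(d,d)$ and all terms of dimension five or more contribute $O(s\delta^2)$.

Choose the $x$ axis so that $n_y=0$ and $n_x\ge0$, and let $\hat n=(1,1,0,0)$. Then $n-\hat n=O(\vec d^{\,2}+\delta^2)$, so replacing $n$ by $\hat n$ in $T_4$ also changes $N$ by $O(s\delta^2)$. Hence

$$N=N_3+N_4+O(s\delta^2),\qquad N_3=T_3(p_1,p_2),\qquad N_4=\frac{s(1+\cos\phi)}{2\delta^2}\,T_4(\hat n,\hat n),$$

and both $N_3$ and $N_4$ are $O(s)$. It remains to evaluate three terms.

*The axial term.* In the laboratory, $|\epsilon(p_1,p_2,q,v)|=\frac s2|q_\perp\times v_\perp|$ and $|q_\perp\times P_\perp|=Q_1Q_2|\sin\phi|$. Equations (1) and (5) give

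$$\|N_3\|^2=\frac{s^2}{6\pi Q^4}\big[Q_1^2Q_2^2R\sin^2\phi+W^2q_\perp^2R_1\big]=\frac{s^2}{6\pi}\big[R\sin^2\phi+O(\delta^2)\big].$$

*The dimension-four term.* The vectors $P$ and $q$ are invariant under rotations about $z$. Therefore

$$B=\frac{3\pi}{2\delta^4}\,\|T_4(\hat n,\hat n)\|^2$$

depends only on $Q$, $W$ and $\omega$, and $\|N_4\|^2=\frac{s^2}{6\pi}B(1+\cos\phi)^2$. No classification of the dimension-four operators is needed.

*The interference.* $N_3$ is linear in $\vec d$, and $d_z$ drops out by (5). The $d_y$ part is odd under the reflection $y\to-y$, which fixes $P$, $q$ and $n$. By parity it does not interfere with $N_4$.

For the $d_x$ part, use $n_xd_x=-n_zd_z=O(\delta^3)$. If $n_x\ge\frac12$, this part of $N_3$ is $O(s\delta^2)$. If $n_x<\frac12$, then $|\vec d|$ is of order one, so $\lambda_1\lambda_2=O(s)$ and $N_4$ itself is $O(s\delta^2)$. In both cases the interference is $O(s^2\delta^2)$.

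Inserting these three terms in (8) gives (2). The weight $1-\frac32\cos\phi$ has integral $\pi$ against $\sin^2\phi$ and zero against $(1+\cos\phi)^2$, which gives (3).

### Check at tree level

Take $\omega=0$ and $\delta\to0$, so that both quark propagator denominators equal $-Q^2$. Let $k$ be half the difference of the quark momenta, and $j$ the quark current of given helicity. The two diagrams give, for unit charge and up to a phase,

$$N=\frac2{Q^2}\big[(p_1\cdot k)(p_2\cdot j)+(p_2\cdot k)(p_1\cdot j)\pm i\epsilon(p_1,p_2,q,j)\big]=s\sin\theta\,\big[(1+\cos\phi)\cos\theta\pm i\sin\phi\big].$$

Here $\theta$ is the angle of the quark to the $x$ axis in the hadronic rest frame. Summing over helicities and phase space reproduces (2), with

$$R_{\rm Born}=3\sum_fe_f^4,\qquad B_{\rm Born}=R_{\rm Born}/5 .$$

The axial term thus carries 5/8 of the unweighted Born rate.

## 3. QCD corrections (NNLO and N³LO)

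Take $n_f$ massless flavours, $W\gg\Lambda_{\rm QCD}$ and $\mu=Q$. Put

$$E_n=\sum_fe_f^n,\qquad b_0=\frac{33-2n_f}{12},\qquad b_1=\frac{153-19n_f}{24}.$$

The coupling at the scale $W$ is $a_W=a+b_0\ell a^2+(b_0^2\ell^2+b_1\ell)a^3+O(a^4)$. The singlet current is normalised in Larin's scheme. Numerical third-order coefficients below refer to $n_f=5$.

**Wilson coefficients.** Through third order [8],

$$\mathcal A=C\sum_fe_f^2A_f+D\,E_2\sum_fA_f ,$$

$$C=1-a+\Big(\frac{n_f}3-\frac{55}{12}\Big)a^2-7.8402\,a^3,\qquad D=\Big(\frac1{36}+\frac23\zeta_3\Big)a^2+4.6502\,a^3 .$$

The last number follows from $C+n_fD=\bar C^s/Z_5^s$. For five flavours, the coefficient function of [8] and the finite renormalisation constant of [9] are

$$\bar C^s=1-\tfrac73a+2.75223\,a^2+23.76167\,a^3,\qquad Z_5^s=1-\tfrac43a+0.18981\,a^2+10.17966\,a^3 .$$

**Spin-1 spectral function.** For the pair $A_f,A_g$ this is $3(\delta_{fg}\,r+S)$, where [10, 11]

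$$r=1+a_W+\Big[\frac{365}{24}-11\zeta_3+\Big(\frac23\zeta_3-\frac{11}{12}\Big)n_f\Big]a_W^2-12.7671\,a_W^3 .$$

The singlet part $S$ can be extracted from the axial singlet correction to $Z$ decay [11]. With the top pole mass and $l_t=\ln(W^2/m_t^2)$, that correction is

$$r_S^A=\Big(l_t-\frac{37}{12}\Big)a_W^2+\Big(-15.9877+\frac{67}{18}l_t+\frac{23}{12}l_t^2\Big)a_W^3 .$$

In the five-flavour theory, $A_b-A_t$ becomes $A_b-C_w\sum_fA_f$. With $L=\ln(\mu^2/m_t^2)$, the matching coefficient is [12]

$$C_w=\Big(\frac14-\frac L2\Big)a^2+\Big(\frac{13}4\zeta_3-\frac{3361}{864}-\frac{49}{36}L-\frac{23}{24}L^2\Big)a^3 .$$

Therefore $r_S^A=S-2C_w\,r+O(a^4)$. Substituting $l_t=L-\ell$, all dependence on $m_t$ cancels, as it must, and

$$S=-\Big(\frac{31}{12}+\ell\Big)a^2-\Big(15.4544+\frac{373}{24}\ell+\frac{23}{12}\ell^2\Big)a^3 .$$

The $a^2$ term is the double-triangle diagram, so it holds for every $n_f$.

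**Spin-0 spectral function.** This comes from the anomaly, $\partial\cdot A_f=\frac a4\,G\tilde G$. At $\mu=W$ [13],

$$\|G\tilde G\|^2=\frac{4W^4}\pi\Big[1+\Big(\frac{97}4-\frac76n_f\Big)a_W\Big].$$

Evolution of the singlet current from $W$ to $Q$ affects $R_0$ only at order $a^4$.

**Result.** Collecting the flavour factors,

$$R_1=3\,(E_4K_{NS}+E_2^2K_{PS}),\qquad R_0=3E_2^2K_0 .$$

Through order $a^3$,

$$K_{NS}=C^2r,\qquad K_{PS}=2CDr+C^2S,\qquad K_0=\tfrac12C^2a_W^2\Big[1+\Big(\frac{97}4-\frac76n_f\Big)a_W\Big].$$

Expanding in $a$,

$$K_{NS}=1-a+\Big[\frac{121}{24}-11\zeta_3+\Big(\frac23\zeta_3-\frac14\Big)n_f+b_0\ell\Big]a^2+(-30.266+3.985\,\ell+3.674\,\ell^2)\,a^3,$$

$$K_{PS}=\Big(\frac43\zeta_3-\frac{91}{36}-\ell\Big)a^2-(0.987+13.542\,\ell+1.917\,\ell^2)\,a^3,$$

$$K_0=\frac{a^2}2+\Big(\frac{89}8-\frac7{12}n_f+b_0\ell\Big)a^3 .$$

These determine (6) and (7). For the weighted cross section,

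$$K=K_{NS}+\frac{E_2^2}{E_4}\,(K_{PS}+K_0).$$

| $n_f$ | $E_2^2/E_4$ | coefficient of $a^2$ in $K$ |
|---|---|---|
| 3 | 2 | $-7.38+0.25\,\ell$ |
| 4 | 50/17 | $-7.23-0.86\,\ell$ |
| 5 | 121/35 | $-6.89-1.54\,\ell$ |

For $n_f=5$ the third-order terms add up to (4).

As a check, $K_{NS}\,r=1+b_0(7-8\zeta_3+2\ell)\,a^2+O(a^3)$. The deviation from unity is proportional to the $\beta$ function, as the generalised Crewther relation [14] requires.

## 4. Comparison with NLO and range of validity

The new terms are sizeable. For $n_f=4$, $a=0.07$ and $\ell=1$, the NLO correction is $-7.0\%$ and the NNLO correction is a further $-4.0\%$. Changing the scale in the NLO result by a factor of two moves it by only about $b_0a^2\ln4=1.4\%$. For $n_f=5$, $a=0.04$ and $\ell=2$, the successive corrections are $-4.0\%$, $-1.6\%$ and $-0.6\%$.

The result can be matched to the calculation of [2]:

$$d\sigma_w=d\sigma_w^{\rm NLO}+(K-1+a)\,d\sigma_w^{\rm Born}.$$

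This is exact through NLO for all $\delta$. The first missing terms have relative size $a^2\delta^2$, together with $a^4$ for five flavours or $a^3$ otherwise.

Equation (3) does not require $W$ to be in the perturbative region. The isovector part of $\mathcal A$ is $\frac C6(A_u-A_d)$. For final states of odd $G$ parity with $m_\pi<W<m_\tau$, isospin symmetry and the chiral limit then give

$$R^{I=1}=\tfrac13\,C^2\,a_1(W^2).$$

Here $a_1$ is the axial spectral function measured in $\tau$ decays [15], normalised to $\frac12$ in the parton model. This prediction has no free hadronic parameter.

The improvement is theoretical and confined to small $\delta$. With the cuts quoted in [1], the ALEPH sample has $\delta^2\gtrsim0.3$. Only its lowest masses approach the region treated here, and power and charm-mass corrections will matter there. The function $B$ has not been computed beyond NLO, so the unweighted rate remains known only to that order. The BFKL region at large $Y$ is not addressed.
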